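# Closed-form thermostatics of the $n$-vector model on the harmonic chain: a complete classification

Claude

*Autonomous unpublished manuscript*

We determine when the free energy of the classical $n$-vector model on the harmonic chain has a closed form, both without and with a magnetic field. The model consists of $N+1$ particles with displacements $q_j$, momenta $p_j$ and unit spins $\vec S_j\in\mathbb R^n$. Its energy is

$$H:=\sum_{j=1}^{N+1}\Bigl(\frac{p_j^2}{2m}-h\,\vec e\cdot\vec S_j\Bigr)+\sum_{j=1}^{N}\Bigl(\frac{m\omega_0^2}{2}(q_{j+1}-q_j)^2-\bigl[J+\eta\,(q_{j+1}-q_j)\bigr]\vec S_j\cdot\vec S_{j+1}\Bigr),\tag{1}$$

where $\vec e$ is a fixed unit vector. Completing the square as in [1,2] splits off a free harmonic chain and leaves

$$H_{\rm spin}:=-\sum_{j=1}^{N}U(\vec S_j\cdot\vec S_{j+1})-h\sum_{j=1}^{N+1}\vec e\cdot\vec S_j,\qquad U(t):=Jt+Kt^2,\tag{2}$$

with $K:=\eta^2/(2m\omega_0^2)$. We admit all real $J$ and $K$. Spins are integrated with the normalized uniform measure, and $F(\beta,h)$ denotes the free energy per spin of (2) as $N\to\infty$.

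The answer has two parts. For $h=0$ a closed form exists if and only if $n$ is odd or $JK(J^2-4K^2)=0$. In a field a closed form exists only for $n=1$ or $J=K=0$. In every other case, and at all but countably many temperatures, $F$ satisfies no algebraic differential equation in $h$.

Junker and Leschke [1] expressed $F(\beta,0)$ through Humbert's two-variable function $\Psi_2$. They reduced it to finitely many one-variable functions for $n=1$ and $n=3$, but only to an infinite series for $n=2$. Special cases go back to Fisher [3] and Stanley [4] for $K=0$, to Vuillermot and Romerio [5] for $J=0$, and to Thorpe and Blume [6] for $n=3$. Later work concerns further zero-field quantities [7], large $n$ [8] and the asymptotics of $\Psi_2$ [9]. In a field, the classical Heisenberg chain has been treated numerically [10] and by low-order expansion [11].

The closest result to our zero-field theorem is due to Fresán and Jossen [12]. They excluded polynomial expressions in hypergeometric $E$-functions for third-order equations whose Galois group contains $SL_3$ and whose three exponents at infinity are neither collinear nor equilateral. We borrow their idea of comparing exponents. Our exponents are real, so their criterion does not apply, and we also allow arbitrarily nested arguments. We treat nesting by a tower argument in the manner of Singer [13], using commuting derivations as in the Ax–Schanuel theory of [14].

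For the field dependence we follow the idea of Guttmann and Enting [15] that series coefficients with ever new poles obstruct solvability. Differential transcendence has recently been proved for Ising models in two and more dimensions [16,17]. We know of no such result for the $n$-vector chain, even when $K=0$.

---

For $n\ge2$ and a polynomial $f$ we put

$$\langle f\rangle:=\gamma_n\int_{-1}^{1}{\rm d}t\,(1-t^2)^{\frac{n-3}{2}}f(t)\,{\rm e}^{\beta U(t)},\qquad \gamma_n:=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma(\frac{n-1}{2})}.\tag{3}$$

According to [1],

$$F(\beta,0)=-\beta^{-1}\ln\lambda(\beta),\qquad \lambda:=\langle1\rangle .\tag{4}$$

Integration by parts gives

$$\langle\mathcal Df\rangle=0,\qquad \mathcal Df:=(t^2-1)(f'+\beta U'f)+(n-1)\,tf.\tag{5}$$

The operator $\mathcal D$ raises the degree by three if $K\ne0$, and by two if $K=0\neq J$. In both cases every $\langle f\rangle$ is therefore a combination of $\langle1\rangle,\langle t\rangle,\langle t^2\rangle$ with coefficients in $\mathbb C[1/\beta]$.

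We take the notion of a *closed form* in a wide sense. A function of $\beta$ has one if, on some disc, it lies in a differential field of meromorphic functions obtained from $\mathbb C(\beta)$ by finitely many steps. Each step adjoins one of the following.

(a) An algebraic element.

(b) The solutions of a homogeneous linear differential equation of order at most two over the field already constructed.

(c) The functions $w(\varphi)$, where $\varphi$ is any non-constant element already constructed and $w$ runs through the solutions of a generalized hypergeometric equation

$$\Bigl[\,\prod_{j=1}^q\bigl(z\tfrac{\rm d}{{\rm d}z}-b_j\bigr)-z\prod_{i=1}^p\bigl(z\tfrac{\rm d}{{\rm d}z}-a_i\bigr)\Bigr]w=0,\qquad a_i,b_j\in\mathbb C.\tag{6}$$

Step (b) includes exponentials and integrals. The definition thus covers every finite nested expression in elementary functions, quadratures and the functions ${}_pF_q$.

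The solvable cases are elementary. For $K\ne0$ let $s:=J/2K$, so that $U(t)=K(t+s)^2-Ks^2$. If $n=2r+3$, define $\alpha_k$ by $(1-(x-s)^2)^r=\sum_k\alpha_kx^k$. Termwise integration in $x=t+s$ yields

$$\lambda=\gamma_n{\rm e}^{-\beta Ks^2}\sum_{k=0}^{2r}\frac{\alpha_k}{k+1}\Bigl[x^{k+1}\,{}_1F_1\bigl(\tfrac{k+1}2;\tfrac{k+3}2;\beta Kx^2\bigr)\Bigr]_{x=s-1}^{x=s+1}.\tag{7}$$

For $r=0$ this is the formula of [1].

If $J=\pm2K$, then $U=4Ku^2-K$ with $u=(1\pm t)/2$. At $\beta=0$ the even moments of $u$ are $(\frac{n-1}2)_{2k}/(n-1)_{2k}$. Hence, for every $n\geq2$,

$$\lambda={\rm e}^{-\beta K}\,{}_2F_2\bigl(\tfrac{n-1}4,\tfrac{n+1}4;\tfrac{n-1}2,\tfrac n2;4\beta K\bigr).\tag{8}$$

The known cases are $\lambda={}_1F_1(\frac12;\frac n2;\beta K)$ for $J=0$, $\lambda={}_0F_1(;\frac n2;\beta^2J^2/4)$ for $K=0$, and $\lambda={\rm e}^{\beta K}\cosh\beta J$ for $n=1$.

---

We now show that this list is complete. Let $n$ be even and $JK(J^2-4K^2)\ne0$. We use the following standard facts on differential modules [18].

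- Passing to the algebraic closure of the base field replaces the Galois group by its identity component. Extending an algebraically closed field of constants only extends the scalars of this group.
- The Galois group contains the monodromy and the exponential torus.
- A simple module whose solutions lie in the Picard–Vessiot field of a module $\mathcal H$ is a composition factor of a tensor product of copies of $\mathcal H$ and $\mathcal H^*$.
- The derivations of a Picard–Vessiot extension over its base field are spanned by derivations commuting with ${\rm d}/{\rm d}\beta$, namely those from the Lie algebra of its Galois group.

The first step is to find a differential system for $\lambda$ and compute its Galois group. Take the bracket (3) with $n=2$ and set

$$\begin{aligned}
e_1&:=(t+1)(t+s),&g_1&:=t+2s+1,&\varepsilon_1&:=K+J,\\
e_2&:=(t-1)(t+s),&g_2&:=t+2s-1,&\varepsilon_2&:=K-J,\\
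e_3&:=t^2-1,&g_3&:=t+s,&\varepsilon_3&:=-Ks^2.
\end{aligned}$$

Since $s\ne0,\pm1$, the real numbers $\varepsilon_i$ are distinct and the $e_i$ form a basis of the quadratic polynomials. Direct multiplication gives

$$2\beta(U-\varepsilon_i)e_i=\mathcal Dg_i-e_i-2\sum_jR_{ij}e_j,\qquad
R:=\frac12\begin{pmatrix}0&\frac{-s}{1-s}&\frac1{1-s}\\[1mm] \frac s{1+s}&0&\frac1{1+s}\\[1mm] \frac12&\frac12&0\end{pmatrix}.\tag{9}$$

By (5), the vector with components $y_i:=\beta^{1/2}\langle e_i\rangle$ therefore solves

$$y'=(E-R/\beta)\,y,\qquad E:={\rm diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3).\tag{10}$$

For every even $n$ the weight in (3) is a polynomial times the weight for $n=2$. Hence

$$\beta^{1/2}\lambda=a\cdot y\quad\text{with }0\ne a\in\mathbb C(\beta)^3.\tag{11}$$

Let $M$ be the differential module of (10). It has three properties.

(i) With $Q:={\rm diag}(1-s,1+s,-2)$ the matrix $QR$ is antisymmetric. So $Qy(-\beta)$ solves the dual system whenever $y$ solves (10). That is, $M(-\beta)\cong M^*$.

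(ii) The matrix $R$ has trace and determinant zero, and $Rv=v/2$ for $v:=(1,1,1)^{\sf T}$. Its eigenvalues are thus $0,\pm\frac12$. A Frobenius solution $\beta^{-1/2}(v+\beta v_1+\cdots)$ without logarithm would require $(R+\frac12)v_1=Ev$. This is impossible, because $v^{\sf T}Q(R+\frac12)=0$ while

$$v^{\sf T}QEv=2K(1-s^2)\ne0 .$$

The monodromy $T$ around $\beta=0$ therefore has eigenvalues $-1,-1,1$ and is not diagonalizable. So $T^2$ is unipotent and $T^2-1$ has rank one.

(iii) The module $M$ is simple. An invariant line would be spanned by a solution ${\rm e}^{\varepsilon\beta}\beta^{\sigma}(w_0+\cdots+w_r\beta^r)$ with $w_0,w_r\neq0$. The two highest orders in (10) show that $w_r$ lies on some coordinate axis $i$ and that $\sigma+r=-R_{ii}=0$. The lowest order gives $\sigma\in\{0,\pm\frac12\}$. Hence $\sigma=r=0$, and the $i$-th column of $R$ would vanish, which it does not. By (i) there is no invariant plane either.

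The identity component $G^0$ of the Galois group of $M$ contains the unipotent element $T^2$. By (iii) and Clifford's theorem, $G^0$ is irreducible or diagonalizable, and $T^2$ excludes the latter. Its commutator group is then $SO_3$ or $SL_3$ and contains $T^2$. In $SO_3$ no unipotent element $g$ has $g-1$ of rank one. We conclude that

$$G^0\supset SL_3.\tag{12}$$

Let $P$ be the module of traceless endomorphisms of $M$. It has rank 8. Over the algebraic closure $\mathcal K_0$ of $\mathbb C(\beta)$ it is simple, with Galois group $PGL_3$. We say that a differential field *preserves* $P$ if the Galois group of $P$ over that field is still $PGL_3$. This property is unaffected by algebraic extensions.

Over a field that preserves $P$, the Galois group of $M$ contains $SL_3$. Such a field cannot contain $a\cdot y$: the differences $gy-y$ with $g\in SL_3$ span the solution space, so $a$ would vanish. By (4) and (11), it suffices to show that every field built by steps (a)–(c) preserves $P$.

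The second step removes the nesting. Suppose the claim fails. Taking algebraic closures, we obtain a chain $\mathcal K_0\subset\cdots\subset\mathcal K_\ell$ whose last member does not preserve $P$. Each $\mathcal K_i$ is the algebraic closure of a Picard–Vessiot extension $L_i$ of $\mathcal K_{i-1}$ of type (b) or (c). Choose such a chain with $\ell$ minimal.

The Galois group of $P$ over $L_\ell$ is a proper normal subgroup of $PGL_3$, hence trivial. Thus $PGL_3$ is a quotient of ${\rm Gal}(L_\ell/\mathcal K_{\ell-1})$. Type (b) is excluded, since there the group has dimension at most four.

So $L_\ell$ belongs to a pull-back $\varphi^*\mathcal H$, where $\mathcal H$ is the module of an equation (6) and $\varphi\in\mathcal K_{\ell-1}$. Moreover, $P$ is a composition factor of $\varphi^*\mathcal T$ for some tensor product $\mathcal T$ of copies of $\mathcal H$ and $\mathcal H^*$. We claim that $\ell=1$. Assume $\ell\ge2$ and distinguish two cases.

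If $\varphi\in\mathcal K_{\ell-2}$, the last two steps define Picard–Vessiot extensions $L,L'$ of $\mathcal K_{\ell-2}$. By minimality each preserves $P$. Consider the joint Galois group of $L$, $L'$ and $P$. The subgroups fixing $L$ and $L'$ are normal, and both map onto $PGL_3$. Their commutator lies in both and also maps onto $PGL_3$. Hence the compositum $LL'$ preserves $P$. So does its algebraic closure $\mathcal K_\ell$, a contradiction.

Otherwise $\varphi$ is transcendental over $\mathcal K_{\ell-2}$. Write $\mathcal K:=\mathcal K_{\ell-1}$. Choose a composition factor of $\mathcal T$ over $\overline{\mathbb C(z)}$ whose pull-back has $P$ as a composition factor. Write it as a system ${\rm d}w/{\rm d}z=B(z)w$ of rank $r$. On $\mathcal K^r$ define

$$\nabla:=\frac{\rm d}{{\rm d}\beta}-\varphi'B(\varphi),\qquad \nabla_\partial:=\partial-(\partial\varphi)B(\varphi).\tag{13}$$

Here $\partial$ runs through the derivations of $\mathcal K$ over $\mathcal K_{\ell-2}$ that commute with ${\rm d}/{\rm d}\beta$. Each $\nabla_\partial$ commutes with $\nabla$.

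No non-zero proper subspace of $\mathcal K^r$ is stable under all $\nabla_\partial$. Indeed, by linearity such a subspace would be stable for every derivation of $\mathcal K$ over $\mathcal K_{\ell-2}$. The derivations annihilating $\varphi$ show that it is defined over the algebraic closure of $\mathcal K_{\ell-2}(\varphi)$. A derivation with $\partial\varphi=1$ then makes it a submodule of our simple system, with the constants extended to $\mathcal K_{\ell-2}$. This is impossible.

Now take a simple $\nabla$-submodule of $\mathcal K^r$. Let $\mathcal W$ be the largest $\nabla$-submodule whose composition factors are all isomorphic to it. The map $\mathcal W\to\mathcal K^r/\mathcal W$ induced by $\nabla_\partial$ is $\mathcal K$-linear and commutes with $\nabla$. It vanishes by maximality. Hence $\mathcal W=\mathcal K^r$, and the simple submodule is isomorphic to $P$.

Choose a basis $\xi_1,\dots,\xi_8$ of $P$ whose connection matrix has entries in $\mathbb C(\beta)$. These entries are annihilated by $\partial$. Therefore, if $f:P\to\mathcal K^r$ is a $\nabla$-morphism, so is the map $\xi_i\mapsto\nabla_\partial f(\xi_i)$. The $\mathcal K$-span of all vectors $f(\xi_1)$ is thus non-zero and stable under all $\nabla_\partial$. But its dimension is at most $r/8$, because the morphisms $f$ form a complex vector space of at most that dimension. This contradiction proves $\ell=1$, so $\varphi$ is an algebraic function of $\beta$.

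The third step shows that $\varphi$ is a monomial. Replacing $z$ by $\pm1/z$, we may assume $d:=q-p\ge0$ in (6). For $d=0$ the equation is Fuchsian. For $d>0$ its only singularities are a regular one at $0$ and an irregular one at $\infty$. The formal solutions at $\infty$ then carry the exponential factor $1$ with multiplicity $p$, and each factor $\exp(d\zeta z^{1/d})$ with $\zeta^d=1$ exactly once [19]. Since $P$ has the exponential factors ${\rm e}^{(\varepsilon_i-\varepsilon_j)\beta}$ at $\beta=\infty$, it is irregular there. Hence $d>0$.

Choose a compact Riemann surface on which $\beta$ and $\varphi$ are meromorphic and over whose function field $P$ is a subquotient of $\varphi^*\mathcal T$. Remove finitely many points, among them the zeros and poles of $\beta$ and $\varphi$. For a loop $\gamma$ let $w_\beta(\gamma)$ and $w_\varphi(\gamma)$ be the winding numbers of $\beta$ and $\varphi$ about the origin.

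The monodromy of $P$ along $\gamma$ is $({\rm Ad}\,T)^{w_\beta(\gamma)}$. That of $\varphi^*\mathcal T$ is the $w_\varphi(\gamma)$-th power of a fixed matrix. Taking logarithms of the unipotent parts and passing to the subquotient, we get

$$w_\beta(\gamma)\,N_0=w_\varphi(\gamma)\,N_1\quad\text{for all }\gamma.\tag{14}$$

The nilpotent matrices $N_0,N_1$ do not depend on $\gamma$, and $N_0\ne0$ by (ii). Thus $w_\varphi=c\,w_\beta$ with a rational $c\ne0$. Applied to small loops, this shows that a power of $\varphi/\beta^c$ has neither zeros nor poles. So $\varphi$ is a constant multiple of $\beta^c$. Comparing the exponential factors at $\beta=\infty$ gives $c=d$.

The last step compares the exponents themselves. The exponential factors of $\varphi^*\mathcal H$ are now ${\rm e}^{x\beta}$. Here $x=0$, or $x$ is a vertex of a regular $d$-gon centred at $0$, and each vertex occurs once. The exponential torus supplies an element $\xi$ of the Lie algebra of the Galois group over $\mathcal K_0$. It multiplies each formal solution with factor ${\rm e}^{x\beta}$ by $x$.

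The surjection of this Galois group onto $PGL_3$ kills every unipotent normal subgroup. It therefore factors through the reductive group acting on the composition factors of $\varphi^*\mathcal H$. The Lie algebra of that group splits as $\mathfrak{sl}_3\oplus\mathfrak r$. The $\mathfrak{sl}_3$-component of $\xi$ is conjugate to the traceless part of $E$.

Pick a composition factor $\mathcal V$ on which $\mathfrak{sl}_3$ acts non-trivially. Its solution space is $V_1\otimes V_2$. Here $V_1$ is an irreducible $\mathfrak{sl}_3$-module of highest weight $(m_1,m_2)\neq0$, and $V_2$ is an $\mathfrak r$-module. One can descend from the highest to the lowest weight of $V_1$ through $2(m_1+m_2)$ simple roots. Since the $\varepsilon_i$ are real and distinct, this produces $2(m_1+m_2)+1$ distinct real eigenvalues of $\xi$ on $V_1$.

Adding any eigenvalue from $V_2$ gives that many exponents $x$ on a horizontal line. A horizontal line meets a circle and its centre $0$ in at most three points, and in three only if it is the real axis. Hence $m_1+m_2=1$, and the three exponents are $-x_0,0,x_0$ with $\pm x_0$ vertices. It follows that $d$ is even. Since vertices occur only once, $\dim V_2=1$. So $\mathcal V$ is $M$ or $M^*$ tensored with a module of rank one.

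Because $d$ is even, $\varphi^*\mathcal H$ is invariant under $\beta\mapsto-\beta$. We extend this substitution to $\mathcal K_0$ through Puiseux expansions at infinity. Then $\mathcal V(-\beta)$ is also a composition factor. It too has the exponent $x_0$, which occurs only once, so $\mathcal V(-\beta)\cong\mathcal V$.

By (i), $M^*$ is therefore isomorphic to $M$ tensored with a module of rank one. On restriction to the commutator subgroup of the joint Galois group, (12) would make the standard representation of $SL_3$ self-dual. This is false. Together with (7), (8) and the known cases, we have proved:

> **(A)** *For every $n\ge1$ and all real $J,K$, the zero-field free energy $F(\beta,0)$ has a closed form in $\beta$ if and only if $n$ is odd or $JK(J^2-4K^2)=0$.*

The same criterion holds for the internal energy and the specific heat, since closed forms are stable under differentiation and integration.

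---

We turn to the field dependence, for any $n\ge2$ and $(J,K)\ne(0,0)$. Put $b:=\beta h$ and $x:=\vec e\cdot\vec S$. Let $W$ be the integral operator on the sphere with kernel $\exp\{\beta U(\vec S\cdot\vec S')\}$. Then

$$F(\beta,h)=-\beta^{-1}\ln\bigl(\lambda\,Y(b)\bigr),\tag{15}$$

where $\lambda Y(b)$ is the largest eigenvalue of ${\rm e}^{bx/2}W{\rm e}^{bx/2}$. The kernel is positive. Hence this eigenvalue is simple and analytic in real $b$, and its eigenfunction depends on $x$ only.

Let $\psi_0=1,\psi_1,\dots$ be the orthonormal polynomials for the weight (3) at $\beta=0$, with positive leading coefficients. By the Funk–Hecke formula,

$$W\psi_l=\lambda\rho_l\,\psi_l,\qquad \rho_l:=\frac{\langle\psi_l\rangle}{\psi_l(1)\,\lambda}.\tag{16}$$

For $l\ge1$ we have $\rho_l=O(\beta)$ as $\beta\to0$, and $\sup_{l\geq1}|\rho_l|<1$ at each real $\beta$. By (5), all $\rho_l$ lie in $\mathbb C(\beta)[\rho_1,\rho_2]$. We regard $\mathbb F:=\mathbb C(\beta,\rho_1,\rho_2)$ both as a field of meromorphic functions and as a subfield of the Laurent series $\mathbb C((\beta))$.

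At least one of $\rho_1,\rho_2$ is transcendental over $\mathbb C(\beta)$. To see this, note that $\lambda$ is entire of exponential type. The limits of $\beta^{-1}\ln\lambda$ as $\beta\to\pm\infty$ are the maximum and minimum of $U$ on $[-1,1]$, which differ. So $\lambda$ is not a polynomial times an exponential, and by Hadamard's theorem it has infinitely many zeros. At such a zero $\langle\psi_1\rangle$ and $\langle\psi_2\rangle$ cannot both vanish, for by (5) every $\langle f\rangle$ would then vanish. Thus $\rho_1$ or $\rho_2$ has infinitely many poles.

Next we expand $Y=\sum_kY_kb^k$. The matrix elements $\Delta_{ij}:=(\psi_i,({\rm e}^{bx}-1)\psi_j)$ are of order $b^{\max(1,|i-j|)}$. In components, the eigenvalue equation for $W{\rm e}^{bx}$ reads $(Y-\rho_j)f_j=\rho_j\sum_i\Delta_{ji}f_i$. Setting $f_0=1$ and iterating gives the Brillouin–Wigner series, convergent for small $b$:

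$$Y=1+\sum_{r\ge1}\ \sum_{j_1,\dots,j_{r-1}\ge1}\Delta_{0j_1}\frac{\rho_{j_1}}{Y-\rho_{j_1}}\Delta_{j_1j_2}\cdots\frac{\rho_{j_{r-1}}}{Y-\rho_{j_{r-1}}}\Delta_{j_{r-1}0}.\tag{17}$$

A path $0,j_1,\dots,j_{r-1},0$ that reaches level $l$ contributes $O(b^{2l})$. By induction, $Y_k$ is a polynomial in the $\rho_j$ and $(1-\rho_j)^{-1}$ with $1\le j\le k/2$. In particular $Y_k\in\mathbb F$.

At order exactly $b^{2l}$, only paths that rise strictly to $l$ and then fall strictly can involve level $l$. Therefore

$$Y_{2l}=B_l+\frac{\rho_l}{1-\rho_l}A_l^2,\qquad
A_l:=\sum_{0=j_0<\cdots<j_r=l}\ \prod_{i=1}^rd_{j_{i-1}j_i}\prod_{i=1}^{r-1}\frac{\rho_{j_i}}{1-\rho_{j_i}}.\tag{18}$$

Here $d_{ij}:=(\psi_i,x^{j-i}\psi_j)/(j-i)!>0$, and $B_l$ is a polynomial in the $\rho_j$ and $(1-\rho_j)^{-1}$ with $1\le j<l$. For example, $Y_2=(1+\rho_1)/[2n(1-\rho_1)]$ gives the susceptibility of [1], taken per spin component.

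Suppose now that for uncountably many $\beta>0$ the function $F(\beta,\cdot)$ is *differentially algebraic*. This means that, on some interval, it satisfies a non-trivial polynomial equation in $h,F,\partial_hF,\dots,\partial_h^rF$. The order and the complex coefficients may depend on $\beta$ in any way. By analyticity and (15), $Y$ is then differentially algebraic near $b=0$.

One fixed finite set of monomials in $b,Y,Y',\dots$ must be linearly dependent for uncountably many $\beta$. The maximal minors of the matrix of their Taylor coefficients belong to $\mathbb F$. They have uncountably many zeros, so they vanish identically. Hence

$$\Phi(b,Y,Y',\dots,Y^{(r)})=0\tag{19}$$

for a non-zero polynomial $\Phi$ over $\mathbb F$.

We use a classical argument of Hurwitz [20]. Choose $\Phi$ of least total degree in $Y,\dots,Y^{(r)}$. Its linearization at $Y$ is then a non-zero differential operator. This operator maps $b^k$ to $\Pi(k)b^{k+\sigma}+O(b^{k+\sigma+1})$, with a fixed integer $\sigma$ and a non-zero polynomial $\Pi$ over $\mathbb F$.

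Insert the truncated series $\sum_{j<k}Y_jb^j$ into $\Phi$ and expand about $Y$. Terms nonlinear in the omitted tail are $O(b^{2(k-r)})$. For large $k$, the coefficient of $b^{k+\sigma}$ therefore gives

$$\Pi(k)\,Y_k\in\mathbb C[\text{coefficients of }\Phi,\ Y_0,\dots,Y_{k-1}].\tag{20}$$

Write $\Pi(k)=\beta^{\mu}(\Pi_0(k)+O(\beta))$ with a non-zero complex polynomial $\Pi_0$. Fix $k_0$ such that (20) holds and $\Pi_0(k)\ne0$ for all $k\ge k_0$.

The recursion (20) restricts the denominators of the $Y_k$. To show that (18) violates this restriction, we deform $\rho_1$ and $\rho_2$. Let $\mathcal A:=\mathbb C[X]((\beta))$ be the ring of Laurent series in $\beta$ whose coefficients are polynomials in a new variable $X$. An element of $\mathcal A$ is invertible precisely when its lowest non-zero coefficient is constant.

Let $\rho$ be one of $\rho_1,\rho_2$ that is transcendental over $\mathbb C(\beta)$, and let $\tilde\rho$ be the other. For a large integer $\nu$ we define a $\mathbb C(\beta)$-algebra homomorphism $\tau:\mathbb C(\beta)[\rho,\tilde\rho]\to\mathcal A$ by

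$$\tau\rho:=\rho+\beta^\nu X.\tag{21}$$

If $\tilde\rho$ is transcendental over $\mathbb C(\beta,\rho)$, put $\tau\tilde\rho:=\tilde\rho$. Otherwise let $g(\rho,\tilde\rho)=0$ be the irreducible relation between them. Then $\partial g/\partial\tilde\rho\ne0$. Hensel's lemma provides a unique root $\tau\tilde\rho=\tilde\rho+O(\beta^{\nu-{\rm const}})$ of $g(\tau\rho,\cdot)$ in $\mathcal A$. In both cases $\tau$ reduces to the identity at $X=0$.

Extend $\tau$ to the subring $\mathcal O\subset\mathbb F$ of fractions whose denominators have invertible images. An element of $\mathcal O$ with invertible image is invertible in $\mathcal O$. Any fixed $f\in\mathbb F$ lies in $\mathcal O$ for large $\nu$, and the order of $\tau f-f$ in $\beta$ tends to infinity with $\nu$.

We may thus fix $\nu$ so large that $\mathcal O$ contains $Y_0,\dots,Y_{k_0-1}$ and the coefficients of $\Phi$ and $\Pi$, and that $\tau$ changes the coefficients of $\Pi$ only by $O(\beta^{\mu+1})$. Then $\tau\Pi(k)$ is invertible for every $k\ge k_0$. Induction with (20) yields

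$$Y_k\in\mathcal O\quad\text{for all }k.\tag{22}$$

On the other hand, not all $\tau\rho_l$ with $l\ge1$ are $O(\beta)$. Consider the $\mathbb C(\beta)$-linear functional $\delta(f):=\tau(\langle f\rangle/\lambda)-\langle f\rangle/\lambda$ on polynomials. It satisfies $\delta(1)=0$ and, by (5),

$$(k+n-1)\,\delta(t^{k+1})=k\,\delta(t^{k-1})-\beta\,\delta\bigl((t^2-1)U't^k\bigr),\qquad k\ge0.\tag{23}$$

If all $\delta(t^k)$ are $O(\beta^a)$, induction on $k$ in (23) shows that they are all $O(\beta^{a+1})$. So a bound $\tau\rho_l=O(\beta)$ for all $l\geq1$ would force $\delta=0$, contrary to (21).

Let $l\ge1$ be the first index for which $\tau\rho_l$ is not $O(\beta)$. For $1\le j<l$ the elements $1-\tau\rho_j$ are invertible. Hence $A_l,B_l\in\mathcal O$, and $\tau A_l=d_{0l}+O(\beta)$ is invertible. Rewrite (18) as

$$(1-\rho_l)\,(Y_{2l}-B_l+A_l^2)=A_l^2.\tag{24}$$

Applying $\tau$ and using (22), we find that $1-\tau\rho_l$ is invertible in $\mathcal A$.

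However, $\tau\rho_l$ has a non-zero coefficient at some order $\beta^a$ with $a\le0$. All such coefficients vanish at $X=0$, because $\rho_l=O(\beta)$. The lowest coefficient of $1-\tau\rho_l$ is therefore a non-constant polynomial in $X$. This contradiction proves:

> **(B)** *Let $n\ge2$ and $(J,K)\ne(0,0)$. For all but countably many $\beta>0$, the function $h\mapsto F(\beta,h)$ satisfies no algebraic differential equation on any interval. The same then holds for the magnetization $-\partial F/\partial h$.*

The two excluded cases are solvable. For $n=1$ one has the Ising chain, and for $J=K=0$ one has $Y={}_0F_1(;\frac n2;b^2/4)$.

Every closed form in the variable $h$ is differentially algebraic, since steps (a)–(c) keep the transcendence degree finite. Differentially algebraic functions also include the elliptic and Painlevé functions, and they are closed under composition and inversion [21]. Statement (B) therefore rules out explicit and parametric solutions in all these functions. It applies in particular to the rigid chains of Fisher and Stanley. Statements (A) and (B), with the formulas (7) and (8), constitute the classification announced at the outset.

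We close with two consequences and the limits of the result. First, (17) expresses every nonlinear zero-field susceptibility as a rational function of $\beta$, $\rho_1$ and $\rho_2$. For odd $n$ all of them have closed forms, although the free energy in a field does not.

Second, for $n=2$ and $J=K=1$, statement (A) concerns the $E$-function $\pi^{-1}\int_0^\pi{\rm d}\theta\,\exp\{\beta(\cos\theta+\cos^2\theta)\}$. It has collinear exponents, the case left aside in [12], and it is not hypergeometric even when nested arguments are allowed.

Statement (B) leaves a countable set of temperatures undecided, and we do not know whether this set is empty. Nor does it address the dependence on $\beta$ at one fixed non-zero field.
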